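% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\magnification 1200
\hsize 6.5truein
\vsize 8truein
\topmatter
\title A short proof of the Katz--Shen inequality in finite fields \endtitle
\endtopmatter
\document

\head \S 0 Introduction \endhead

A subset $A$ of a finite field $F$ has the sumset and product set
$$A+A=\{a+b: a,b \in A\}, \qquad AA=\{ab: a,b \in A\}.$$
Bourgain, Katz and Tao [BKT] discovered that one of these is much larger
than $A$ unless $A$ resembles a dilate of a subfield. Garaev [G] gave an
explicit exponent in fields of prime order, and Katz and Shen [KS] gave one
in all finite fields. In this note we reprove the theorem of Katz and Shen,
with an absolute constant in place of their logarithmic factor.

\proclaim{Main Theorem} Let $A$ be a subset of a finite field $F$. Assume
that
$$|A'| \leq |G|^{{1 \over 2}}$$
whenever $G$ is a subfield of $F$ (possibly $F$ itself), $c,d \in F$, and
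$A' \subset A \cap (cG+d)$ satisfies $|A'| \geq |A|^{{47 \over 48}}$. Then
$$\max(|A+A|,|AA|) \geq {1 \over 4} |A|^{{49 \over 48}}.$$
\endproclaim

The proof in [KS] uses dyadic pigeonholing and Pl\"unnecke's inequality for
up to eight different summands, and it splits into three cases. Li and
Roche-Newton [LR] reach the better exponent ${12 \over 11}$, under a related
hypothesis, with Pl\"unnecke's inequality, a covering lemma and five cases.
The arguments of Tao and Vu [TV, Theorem 2.55], of Tao [T], and of He and
Starchenko [HS] leave the exponent unspecified, and rely on the Katz--Tao
lemma and on estimates for iterated sumsets. The recent Szemer\'edi--Trotter
theorems in characteristic $p$ (see [L], [MX]) give a lower bound of order
$\min(|A|^{5/4},(p|A|)^{1/2})$, which is trivial once $|A| \geq p$.

The proof below uses only the Cauchy--Schwarz inequality and one elementary
counting lemma, and it has no cases. Its point is a single inequality,
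Corollary 1.2, which bounds $|A-xA|$ when $x$ is a quotient of differences.
Such quotients are what a coincidence $b_1-xb_3=b_2-xb_4$ produces, and they
also express subtraction and division. So we apply the inequality twice to
the set of $x$ for which $A-xA$ is small: first to improve the bound that
defines this set, and then to see that the set is a field.

The framework comes from earlier work. The selection of popular dilates in
Corollary 1.3 is the opening step of [G] and [KS], in the logarithm-free form
used for the Katz--Tao lemma in [T]. Counting coincidences over all $x$ goes
back to [BKT]. The idea that a self-improving bound turns the set of good $x$
into a ring is that of [T, Proposition 3.1], which builds on [BKT] and [TV].
Lemma 1.1 is the argument by which Ruzsa proves his triangle inequality, and
related counting bounds for fourfold sumsets appear in [TV, Chapter 2]. Our
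contribution is to observe that Corollary 1.2 can replace all the remaining
sumset theory and the case analysis.

\head \S 1 Preliminaries \endhead

The theorem is trivial when $|A| \leq 1$, so we fix $A \subset F$ with
$n=|A| \geq 2$. We write $xA=\{xa: a \in A\}$ and set
$$K={4 \max(|A+A|,|AA|) \over n}, \qquad \rho(x)={|A-xA| \over n}.$$
Thus $K \geq 4$ and $\rho(0)=1$.

A {\it collision} of a map $f:U \to V$ between nonempty finite sets is an
ordered pair $(u,u')$ with $f(u)=f(u')$, where $u=u'$ is allowed. By the
Cauchy--Schwarz inequality, the number of collisions is
$$\sum_{v \in V} |f^{-1}(v)|^2 \geq {|U|^2 \over |V|}. \tag 1.1$$

\proclaim{Lemma 1.1} Let $\pi:F^k \to F$ be linear, let $X \subset F^k$, and
let $Z \subset \ker \pi$. Then
$$|\pi(X)| \, |Z| \leq |X+Z|.$$
\endproclaim

\demo{Proof} Choose one point of $X$ above each element of $\pi(X)$. The
translates of $Z$ by these points are contained in $X+Z$. They are disjoint,
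because they lie in different fibers of $\pi$. \qed \enddemo

We need two consequences.

\proclaim{Corollary 1.2} If $x_1,x_2,x_3,x_4 \in F$ and $x_3 \neq x_4$, then
$$\rho\left({x_1-x_2 \over x_3-x_4}\right)
\leq K \rho(x_1) \rho(x_2) \rho(x_3) \rho(x_4).$$
\endproclaim

\demo{Proof} Call the quotient $x$. In Lemma 1.1 take
$$\pi(u)=u_1-u_2-u_3+u_4, \qquad X=(-x_1A) \times \dots \times (-x_4A),$$
and let $Z$ be the set of quadruples $(a_1,a_2,a_3,a_4)$ of elements of $A$
with $a_1+a_4=a_2+a_3$. By (1.1), $|Z| \geq n^4/|A+A| \geq n^3/K$. Next,
$$(x_3-x_4)(A-xA) \subset -x_1A+x_2A+x_3A-x_4A=\pi(X),$$
so $|\pi(X)| \geq n\rho(x)$. Since
$X+Z \subset (A-x_1A) \times \dots \times (A-x_4A)$, the lemma gives
$$n\rho(x) \cdot {n^3 \over K}
\leq n^4 \rho(x_1) \rho(x_2) \rho(x_3) \rho(x_4).$$
\qed \enddemo

\proclaim{Corollary 1.3} There are $c \neq 0$ and
$B \subset F \setminus \{0\}$ with $1 \in B$, $cB \subset A$ and
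$|B| \geq n/K$, such that $\rho(b) \leq K^3$ for every $b \in B$.
\endproclaim

\demo{Proof} Let $A^*=A \setminus \{0\}$, so that $|A^*| \geq n/2$. The
multiplication map $A^* \times A \to AA$ has
$\sum_{a,c \in A^*} |aA \cap cA|$ collisions. By (1.1), some $c \in A^*$
therefore satisfies
$$\sum_{b \in c^{-1}A^*} |A \cap bA| = \sum_{a \in A^*} |aA \cap cA|
\geq {|A^*| n^2 \over |AA|} \geq {2n^2 \over K}.$$
Let $B$ be the set of $b \in c^{-1}A^*$ with $|A \cap bA| \geq n/K$. It
contains $1$. The terms with $b \notin B$ contribute at most $n^2/K$ to the
first sum, and no term exceeds $n$. Hence $|B| \geq n/K$.

Given $b \in B$, use Lemma 1.1 with $\pi(u)=u_1-u_2$, $X=A \times bA$ and
$Z=\{(z,z): z \in A \cap bA\}$. Since $X+Z \subset (A+A) \times b(A+A)$, it
gives
$$n\rho(b) \cdot {n \over K} \leq |A+A|^2 \leq K^2n^2.$$
\qed \enddemo

\head \S 2 The Katz--Shen inequality \endhead

We now show that if $K$ is small, then $B$ lies in a small subfield.

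\demo{Proof of the Main Theorem} Suppose that the conclusion fails, so that
$K^{48}<n$. Take $c$ and $B$ from Corollary 1.3, and define
$$G=\{x \in F: \rho(x) \leq K^{40}\}.$$
This set contains $0$ and $B$, and in particular $1$.

Let $x \in G$. Since $cB \subset A$ and $4K^{42} \leq n$, we have
$$|B-xB| \leq n\rho(x) \leq {n^2 \over 4K^2} \leq {|B|^2 \over 4}. \tag 2.1$$
By (1.1), the equation $b_1-xb_3=b_2-xb_4$ has at least $4|B|^2$ solutions
with all $b_i \in B$. Exactly $|B|^2$ of them have $b_3=b_4$. Thus every
$x \in G$ has at least $3|B|^2$ representations
$$x={b_1-b_2 \over b_3-b_4}, \qquad b_1,b_2,b_3,b_4 \in B.$$
There are only $|B|^4$ quadruples, so
$$|G|<|B|^2. \tag 2.2$$
Moreover, Corollary 1.2 applied to any one representation gives
$$\rho(x) \leq K (K^3)^4=K^{13} \qquad \text{for all } x \in G. \tag 2.3$$

Now let $x,y,z \in G$ with $z \neq 0$. By Corollary 1.2 and (2.3),
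$$\rho\left({x-y \over z-0}\right) \leq K (K^{13})^3 \rho(0)=K^{40},$$
so $(x-y)/z \in G$. The choices $z=1$ and $y=0$ show respectively that $G$ is
closed under subtraction and under division by nonzero elements. Hence $G$ is
a subfield of $F$.

The set $A'=cB$ lies in $A \cap cG$ and has at least
$n/K \geq n^{{47 \over 48}}$ elements. By (2.2), $|A'|>|G|^{{1 \over 2}}$,
contrary to the hypothesis. \qed \enddemo

\remark{Remark} The theorem of Katz and Shen is quoted in [LR] with the
exponents ${18 \over 19}$ and ${20 \over 19}$. The same two corollaries give
that form as well, if we borrow the closure argument of [LR, Case 5].
Precisely, let $0<\delta \leq {1 \over 19}$ and assume the hypothesis of the
Main Theorem with $1-\delta$ in place of ${47 \over 48}$. Then
$\max(|A+A|,|AA|) \geq {1 \over 8}|A|^{1+\delta}$.

Indeed, otherwise $2K<n^{\delta}$, so $4K^{19} \leq n$ and
$|B| \geq n^{1-\delta}$. Then (2.1) holds on
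$S=\{x: \rho(x) \leq K^{17}\}$, and as before $|S|<|B|^2$ and
$\rho \leq K^{13}$ on $S$. Note that $\rho(-1) \leq K$. For $x \in S$ and
$b \in B$, Corollary 1.2 applied to $(x,-1,0,-1)$ and to $(x,0,b,0)$ gives
$\rho(x+1) \leq K^{16}$ and $\rho(x/b) \leq K^{17}$. As $S$ is finite, it
follows that $S+1=S$ and $bS=S$. So $S+m=m(S+1)=S$ for every product $m$ of
elements of $B$. Since $0 \in S$, all finite sums of such products lie in
$S$. These sums form a subring of the finite field $F$, hence a subfield.
This subfield contains $B$ and has fewer than $|B|^2$ elements, so $A'=cB$
again contradicts the hypothesis.
\endremark

\Refs
\widestnumber\key{BKT}

\ref \key BKT \by J. Bourgain, N. Katz and T. Tao
\paper A sum-product estimate in finite fields, and applications
\jour Geom. Funct. Anal. \vol 14 \yr 2004 \pages 27--57 \endref

\ref \key G \by M. Z. Garaev
\paper An explicit sum-product estimate in $\Bbb F_p$
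\paperinfo arXiv:math/0702780 \endref

\ref \key HS \by Y. He and S. Starchenko
\paper Sum-product phenomenon via dimension
\paperinfo arXiv:2607.03384 \endref

\ref \key KS \by N. H. Katz and C.-Y. Shen
\paper Garaev's inequality in finite fields not of prime order
\paperinfo arXiv preprint, March 2007 \endref

\ref \key L \by M. Lewko
\paper A Szemer\'edi--Trotter theorem in arbitrary fields
\paperinfo arXiv:2609.27023 \endref

\ref \key LR \by L. Li and O. Roche-Newton
\paper An improved sum-product estimate for general finite fields
\paperinfo arXiv:1106.1148 \endref

\ref \key MX \by C. Miao and R. Xie
\paper The Szemer\'edi--Trotter estimate in finite field with its applications
\paperinfo arXiv:2609.35190 \endref

\ref \key T \by T. Tao
\paper The sum-product phenomenon in arbitrary rings
\paperinfo arXiv:0806.2497 \endref

\ref \key TV \by T. Tao and V. Vu
\book Additive Combinatorics
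\publ Cambridge University Press \yr 2006 \endref

\endRefs
\enddocument
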